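\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\wt}{wt}

\title[The multivariate hook formula by edge contraction]
{The multivariate hook formula for labelled trees by edge contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray and Goulden showed that a sum of hook weights over increasing trees
with $r$ vertices, depending on $r$ parameters, is a product of linear factors.
We give a short proof, in which the edge between the vertices $1$ and $2$ is
contracted and one linear factor appears at each contraction.
The only tool is the distributive law.
The same argument proves the edge-weighted extension due to F\'eray, Goulden and Lascoux.
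\end{abstract}

\maketitle

\section{Introduction and the main result}

The hook formula of Frame, Robinson and Thrall \cite{FRT} counts standard Young
tableaux, and it has a counterpart, found in Knuth's book
\cite[\S5.1.4, Exercise 20]{Knuth}, that counts the increasing labellings of a rooted tree.
Each of these concerns one fixed shape.
In a \emph{hook summation formula}, such as those of Postnikov \cite{Postnikov} and of
Du and Liu \cite{DuLiu} for binary trees, a product over hooks is summed over
all trees of a given size.
This note is about a multivariate formula of that type, discovered by
F\'eray and Goulden \cite{FG}.

We need only a few definitions.
An \emph{increasing tree} on $[r]=\{1,\dots,r\}$ is a tree with root $1$ in which each
vertex $v\geq 2$ has a \emph{father} $f(v)<v$; we call $v$ a \emph{son} of $f(v)$.
Sons are not ordered, so the tree amounts to the function $f$.
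The \emph{hook} $\h_T(v)$ is the vertex set of the subtree of $T$ rooted at $v$,
and $h_T(v)$ is its cardinality.
We write $(a)_m=a(a-1)\cdots(a-m+1)$ for $m\geq 0$, and $(a)_{-1}=1/(a+1)$, so that
\begin{equation}\label{EqFalling}
(a)_{m+1}=(a-m)\,(a)_m \qquad (m\geq -1).
\end{equation}

\begin{theorem}[{F\'eray and Goulden \cite[Theorem 1.1]{FG}}]\label{ThmHook}
Let $k_1,\dots,k_r$ be indeterminates, where $r\geq 1$, and put $K=k_1+\cdots+k_r$.
Give each increasing tree $T$ on $[r]$ the weight
\[
\wt(T)=\prod_{v=2}^r k_{f(v)}\bigg(\sum_{u\in\h_T(v)}k_u-h_T(v)+1\bigg),
\]
and let $H(k_1,\dots,k_r)$ be the sum of these weights. Then
\[
H(k_1,\dots,k_r)=k_1\cdots k_r\,(K-1)_{r-2}.
\]
\end{theorem}

We know of seven earlier proofs, contained in three papers.
\begin{itemize}
\item F\'eray and Goulden \cite{FG} give three.
One evaluates a coefficient of Kerov's character polynomials in two ways.
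The other two cut the tree, at the edge $\{1,2\}$ or at the root, and so obtain a
convolution over set partitions. The product is then shown to satisfy this convolution,
by finite differences or by multivariate Lagrange inversion.
\item F\'eray, Goulden and Lascoux \cite{FGL} prove an extension with doubly indexed
variables (Theorem~\ref{ThmEdge} below), by a bijection that generalizes the Pr\"ufer code.
\item Carrell \cite{Carrell} gives three proofs of the extension.
Two of them pass through Cayley trees and the matrix tree theorem.
The third, which is the simplest earlier proof known to us, is an induction that attaches
the largest vertex as a leaf. This alters the hook of every ancestor of the leaf.
The induction is therefore carried out with the doubly indexed variables: it makes one
substitution in the product for each possible father, and recombines the
results by an exchange of summations and a telescoping identity.
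\end{itemize}

Our proof \emph{contracts} the edge $\{1,2\}$.
This removes the hook factor of the vertex $2$ and leaves the hooks of
$3,\dots,r$ untouched. The outcome is a recurrence with a single term.

\begin{proposition}\label{PropRec}
For $r\geq 2$,
\begin{equation}\label{EqRec}
H(k_1,\dots,k_r)=\frac{k_1k_2}{k_1+k_2}\,(K-r+2)\;H(k_1+k_2,k_3,\dots,k_r).
\end{equation}
\end{proposition}

The recurrence exhibits the linear factors one at a time, so no convolution, determinant
or auxiliary variable is needed, and the product does not have to be guessed in advance.

To our knowledge this derivation is new, but its ingredients have precedents.
The edge $\{1,2\}$ is singled out in \cite[Section 4]{FG}, where merged arguments
$k_1+k_i$ also occur, in a difference equation.
Carrell \cite[Section 1]{Carrell} splits the parameter of the root into two summands by
colouring the root edges with two colours, in order to deduce an identity of Strehl from
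the hook formula. We use such a splitting to prove the hook formula itself.
Finally, the ratio $k_2/(k_1+k_2)$ in \eqref{EqTwoSums} below is familiar as the
probability that $2$ is an ancestor of a given later vertex in a weighted random
recursive tree; see, for example, \cite{HI}.

Section~\ref{SectSpe} illustrates the recurrence in two classical cases.
Section~\ref{SectProof}, which depends only on the definitions above, contains the whole
proof of Proposition~\ref{PropRec} and Theorem~\ref{ThmHook}.
Section~\ref{SectEdge} treats the extension of \cite{FGL}.

\section{Two specializations of the recurrence}\label{SectSpe}

\subsection{Increasing trees by root degree}
Take $k_1=t$ and $k_2=\cdots=k_r=1$.
A tree whose root has $d$ sons then has weight $t^d$.
Writing $G_r(t)$ for the sum of these weights, we find that \eqref{EqRec} reads
$G_r(t)=t\,G_{r-1}(t+1)$.
This gives the classical formula $G_r(t)=t(t+1)\cdots(t+r-2)$.

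\subsection{Cayley trees by vertex degrees}
Let $C(k_1,\dots,k_r)$ be the homogeneous part of $H(k_1,\dots,k_r)$ of degree $2r-2$.
It is shown in \cite[Section 2.2]{FG} that $C$ enumerates all trees on $[r]$,
increasing or not, with $k_i$ marking the degree of the vertex $i$.
The terms of highest degree in \eqref{EqRec} give
\[
C(k_1,\dots,k_r)=\frac{k_1k_2}{k_1+k_2}\,K\;C(k_1+k_2,k_3,\dots,k_r),
\]
and so each contraction supplies one factor $K$ towards Cayley's formula
$C=k_1\cdots k_rK^{r-2}$.

\section{Contracting an edge}\label{SectProof}

We compute in the field of rational functions in $k_1,\dots,k_r$.

\begin{proof}[Proof of Proposition~\ref{PropRec}]
In an increasing tree $T$ on $[r]$, the father of $2$ is $1$.
Merge these two vertices into a new root $*$, with parameter $k_*=k_1+k_2$.
The result is an increasing tree $T'$ on the ordered set $*<3<\cdots<r$, and the weights
of all such trees add up to $H(k_1+k_2,k_3,\dots,k_r)$.

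Fix $T'$, and let $S$ be the set of sons of $*$.
The trees $T$ that contract to $T'$, written $T\to T'$, correspond bijectively to the
choices of a father $f(s)\in\{1,2\}$ for each $s\in S$ (see Figure~\ref{FigContract}).
Every vertex $v\geq 3$ has the same hook in $T$ as in $T'$, and it has the same father unless
$v\in S$. Hence
\begin{equation}\label{EqCompare}
\wt(T)=\wt(T')\;p(T)\;k_1\bigg(k_2+\sum_{u\in\h_T(2)\setminus\{2\}}(k_u-1)\bigg),
\qquad
p(T)=\prod_{s\in S}\frac{k_{f(s)}}{k_1+k_2},
\end{equation}
where $p(T)$ accounts for the changes of father, and what follows it is the factor of the
vertex $2$.

Now, for each $u\geq 3$, we have
\begin{equation}\label{EqTwoSums}
\sum_{T\to T'}p(T)=1,
\qquad\qquad
\sum_{\substack{T\to T'\\ u\in\h_T(2)}}p(T)=\frac{k_2}{k_1+k_2}.
\end{equation}
Indeed, the first sum is the expansion of
$\prod_{s\in S}\big(\frac{k_1}{k_1+k_2}+\frac{k_2}{k_1+k_2}\big)$.
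For the second, $u$ lies in the hook of exactly one $s\in S$, and $u\in\h_T(2)$ if and only if
$f(s)=2$; so we expand the same product with the factor for this $s$ replaced by
$\frac{k_2}{k_1+k_2}$.

Summing \eqref{EqCompare} with the help of \eqref{EqTwoSums}, we get
\begin{align*}
\sum_{T\to T'}\wt(T)
&=\wt(T')\,k_1\bigg(k_2+\frac{k_2}{k_1+k_2}\sum_{u=3}^r(k_u-1)\bigg)\\
&=\wt(T')\,\frac{k_1k_2}{k_1+k_2}\,(K-r+2).
\end{align*}
The multiplier does not depend on $T'$, and summing over $T'$ gives \eqref{EqRec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHook}]
For $r=1$ both sides equal $1$.
For $r\geq 2$, the $r-1$ parameters $k_1+k_2,k_3,\dots,k_r$ still have sum $K$.
By \eqref{EqRec}, induction and \eqref{EqFalling},
\begin{align*}
H(k_1,\dots,k_r)
&=\frac{k_1k_2}{k_1+k_2}\,(K-r+2)\cdot(k_1+k_2)\,k_3\cdots k_r\,(K-1)_{r-3}\\
&=k_1\cdots k_r\,(K-1)_{r-2}.\qedhere
\end{align*}
\end{proof}

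\begin{figure}[t]
\begin{tikzpicture}[scale=.8,
  vx/.style={circle,draw,inner sep=0pt,minimum size=4.5mm,font=\footnotesize}]
\node[vx] (a1) at (0,0) {$1$};
\node[vx] (a2) at (-.8,-1) {$2$};
\node[vx] (a3) at (0,-1) {$3$};
\node[vx] (a4) at (.8,-1) {$4$};
\draw[ultra thick] (a1)--(a2);
\draw (a1)--(a3);
\draw (a1)--(a4);

\node[vx] (b1) at (2.8,0) {$1$};
\node[vx] (b2) at (2.3,-1) {$2$};
\node[vx] (b3) at (2.3,-2) {$3$};
\node[vx] (b4) at (3.3,-1) {$4$};
\draw[ultra thick] (b1)--(b2);
\draw (b2)--(b3);
\draw (b1)--(b4);

\node[vx] (c1) at (5.3,0) {$1$};
\node[vx] (c2) at (4.8,-1) {$2$};
\node[vx] (c3) at (5.8,-1) {$3$};
\node[vx] (c4) at (4.8,-2) {$4$};
\draw[ultra thick] (c1)--(c2);
\draw (c1)--(c3);
\draw (c2)--(c4);

\node[vx] (d1) at (7.6,0) {$1$};
\node[vx] (d2) at (7.6,-1) {$2$};
\node[vx] (d3) at (7.1,-2) {$3$};
\node[vx] (d4) at (8.1,-2) {$4$};
\draw[ultra thick] (d1)--(d2);
\draw (d2)--(d3);
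\draw (d2)--(d4);

\draw[->] (9,-1)--(10.2,-1);

\node[vx] (e1) at (11.5,-.5) {$*$};
\node[vx] (e3) at (11,-1.5) {$3$};
\node[vx] (e4) at (12,-1.5) {$4$};
\draw (e1)--(e3);
\draw (e1)--(e4);
\end{tikzpicture}
\caption{The four trees that contract to a tree $T'$ with $S=\{3,4\}$.}
\label{FigContract}
\end{figure}

As an example, the tree $T'$ of Figure~\ref{FigContract} has weight $(k_1+k_2)^2k_3k_4$.
The four trees that contract to it have total weight
\[
k_1k_2k_3k_4\big(k_1^2+k_1(k_2+k_3-1)+k_1(k_2+k_4-1)+k_2(k_2+k_3+k_4-2)\big),
\]
which factors as $k_1k_2k_3k_4(k_1+k_2)(K-2)$, in agreement with the proof.

\section{Edge weights}\label{SectEdge}

The particular form of the terms $k_2$ and $k_u-1$ in \eqref{EqCompare} was used only in the
final simplification. Replacing them by indeterminates gives the following result.

\begin{theorem}[{F\'eray, Goulden and Lascoux \cite[Theorem 1.1]{FGL}}]\label{ThmEdge}
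Let $r\geq 2$, let $k_1,\dots,k_r$ and $y_{v,u}$, $2\leq v\leq u\leq r$, be indeterminates,
and put $K_i=k_1+\cdots+k_i$. Then, summing over the increasing trees on $[r]$,
\[
\sum_T\prod_{v=2}^r\bigg(k_{f(v)}\sum_{u\in\h_T(v)}y_{v,u}\bigg)
=k_1\,y_{r,r}\prod_{i=2}^{r-1}\bigg(K_i\,y_{i,i}+k_i\sum_{u=i+1}^r y_{i,u}\bigg).
\]
\end{theorem}

\begin{proof}
Let $L_i$ be the analogous sum over the increasing trees on $\{i,\dots,r\}$, with the
product taken over $v>i$ and with the root given the parameter $K_i$.
Thus $L_1$ is the left-hand side and $L_r=1$.
For $2\leq i\leq r$, contract the edge $\{i-1,i\}$ in each tree counted by $L_{i-1}$.
Its ends have parameters $K_{i-1}$ and $k_i$, with sum $K_i$.
The comparison \eqref{EqCompare} holds with $K_{i-1},k_i$ in place of $k_1,k_2$ in $p(T)$, and
with the factor $K_{i-1}\sum_{u\in\h_T(i)}y_{i,u}$ for the vertex $i$.
So \eqref{EqTwoSums} gives
\[
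L_{i-1}=K_{i-1}\bigg(y_{i,i}+\frac{k_i}{K_i}\sum_{u>i}y_{i,u}\bigg)L_i
=\frac{K_{i-1}}{K_i}\bigg(K_i\,y_{i,i}+k_i\sum_{u>i}y_{i,u}\bigg)L_i.
\]
Apply this for $i=2,\dots,r$. The ratios $K_{i-1}/K_i$ have product $k_1/K_r$, and the
last bracket equals $K_r\,y_{r,r}$ when $i=r$.
\end{proof}

\end{document}
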